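# Radiation Damping at Finite Energy: the Sharp Class of Data and Other Decay Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small solutions of the cubic Klein–Gordon equation in ℝ³ with a potential that supports one bound state, whose first harmonic in the continuous spectrum is the $(2N+1)$-st. For smooth integrable data, the Fermi golden rule is known to damp this state at the rate $t^{-1/4N}$. We treat all small data of finite energy. For $0<\sigma\le 1/4N$, we prove that the solution decays at the rate $t^{-\sigma}$, in suitable norms, if and only if the free wave with the same data does. The damping law holds, with its exact constant, as soon as the energy norm of the data outside the ball of radius $L$ is $o(L^{-1/4N})$; the only alternative is decay at twice the exponent or faster. This condition is sharp. Incoming radiation can impose any law $c\,t^{-\beta}$ with $c>0$ and $\frac1{4N+2}<\beta<\frac1{4N-2}$.

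**Contents.** 1. Introduction and statement of main results. 2. Linear analysis. 3. Existence theory and coordinates. 4. Isolation of the resonance and the amplitude equation. 5. A priori estimates. 6. Asymptotic behavior of the bound state. 7. Solutions driven by incoming radiation. 8. Summary and discussion.

## 1. Introduction and statement of main results

An oscillator coupled to a dispersive field loses energy if one of its harmonics can propagate. Soffer and Weinstein [SW] established this mechanism for

$$\partial_t^2u+B^2u=\lambda u^3,\qquad B^2=-\Delta+V(x)+m^2,\qquad x\in\mathbb R^3,\quad \lambda\ne0. \tag{1.1}$$

Since (1.1) is reversible, the same resonance lets the oscillator absorb waves that arrive from far away. For smooth integrable data this effect is negligible. For general data of finite energy it competes with the damping at all times. We ask three questions.

**(Q1)** For which data does the solution decay at the rate found in [SW]?

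**(Q2)** When does the amplitude follow the exact damping law?

**(Q3)** What other laws are possible?

Theorems 1.1, 1.2 and 1.3 address them in turn. We assume throughout:

**(V1)** $V$ is real and $|V|+|\nabla V|\le C\langle x\rangle^{-2d}$ with $d>5/2$.

**(V2)** Zero is neither an eigenvalue nor a resonance of $-\Delta+V$.

**(V3)** $B^2$ has exactly one eigenvalue $\Omega^2>0$. It is simple, with real normalized eigenfunction $\varphi$, and $(2N-1)\Omega<m<(2N+1)\Omega$ for some $N\ge1$.

Put $n=2N+1$ and $\nu=1/(4N)$. Let $P_d$ be the projection onto $\varphi$, and $P_c=1-P_d$. For odd $j\ge3$ define recursively

$$\psi_1=\varphi,\qquad S_j=\sum_{a+b+c=j}\psi_a\psi_b\psi_c,\qquad \psi_j=(B^2-j^2\Omega^2)^{-1}S_j\quad(j<n),$$

where $a,b,c$ are positive and odd. The last hypothesis is the Fermi golden rule:

**(V4)** $\ \Gamma=\dfrac{\pi}{n\Omega}\big(P_cS_n,\delta(B-n\Omega)P_cS_n\big)>0.$

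Set $\gamma=n\lambda^{2N}\Gamma/(4\Omega)$. For $N=1$ we have $S_3=\varphi^3$, and $\Gamma$ is the constant of [SW].

We write $\mathbf u=(u,\partial_tu)$ and $B_0^2=-\Delta+m^2$. To a real pair $\mathbf f=(f_1,f_2)$ we associate $\tilde f=f_1+iB_0^{-1}f_2$, and we use the norms

$$\|\mathbf f\|=\|\tilde f\|_{H^1},\quad \|\mathbf f\|_\pm=\|\langle x\rangle^{\pm d}\tilde f\|_{H^1},\quad \|\mathbf f\|_6=\|\tilde f\|_{L^6},\quad \|\mathbf f\|_{\rm loc}=\|\langle x\rangle^{-d}\tilde f\|_{L^2\cap L^6}.$$

The first is equivalent to the $H^1\times L^2$ norm. The decay of a field $\mathbf w(t)$ is measured by

$$\mathcal D[\mathbf w](T)=\Big(\int_T^\infty\|\mathbf w\|_{\rm loc}^2\,dt\Big)^{1/2}+\int_T^\infty\|\mathbf w\|_6^3\,dt .$$

Let $U_0(t)$ be the free Klein–Gordon group. For data $\mathbf u_0$ put

$$\epsilon=\|\mathbf u_0\|,\qquad \mathcal D=\mathcal D[U_0(\cdot)\mathbf u_0],\qquad \tau(L)=\|\mathbf u_0\|_{H^1\times L^2(|x|\ge L)} .$$

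For a bounded $f\ge0$ define the envelope

$$f^\sharp(T)=\sup_{0\le S\le T}\Big(\frac{1+S}{1+T}\Big)^{1/3}f(S).$$

If $f$ is $O(T^{-\sigma})$ or $o(T^{-\sigma})$ with $\sigma<1/3$, then so is $f^\sharp$. Finally, the amplitude $R\ge0$ and phase $\theta$ of the bound state are defined by

$$Re^{i(\Omega t+\theta)}=(\varphi,u)-i\Omega^{-1}(\varphi,\partial_tu).$$

**Theorem 1.1.** *There are $\epsilon_0,C>0$ and a polynomial map $\mathbf\Phi$ from $\mathbb C$ to localized pairs with the following property. If $\epsilon\le\epsilon_0$, then $\mathbf u=\mathbf\Phi(z)+\boldsymbol\eta$ with $R=2|z|(1+O(\epsilon^2))$, and*

$$\mathcal N(T)=\sup_{t\ge T}R(t)+\|R^n\|_{L^2(T,\infty)}+\mathcal D[\boldsymbol\eta](T)$$

*satisfies, for all $T\ge0$,*

$$\mathcal N(T)\le C\big(\mathcal D^\sharp(T)+\min(\epsilon,T^{-\nu})\big),\qquad \mathcal D(T)\le C\big(\mathcal N^\sharp(T)+\epsilon(1+T)^{-1/3}\big). \tag{1.2}$$

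*In particular, for $0<\sigma\le\nu$, we have $\mathcal N=O(T^{-\sigma})$ if and only if $\mathcal D=O(T^{-\sigma})$.*

**Theorem 1.2.** *(a) Suppose $\epsilon_*=\epsilon+\sup_T(1+T)^\nu\mathcal D(T)$ is small and $R_0=R(0)\ge C_0\epsilon^3>0$, where $C_0$ is a large constant. Then for all $t\ge0$,*

$$R(t)=R_0\big(1+4N\gamma(R_0/2)^{4N}t\big)^{-\nu}\big(1+O(\epsilon_*+\epsilon^3/R_0)\big).$$

*(b) Suppose $\epsilon\le\epsilon_0$ and $\mathcal D(T)=o(T^{-\nu})$. Then either $R(t)=O(t^{-2\nu})$, or*

$$t^\nu R(t)\to c_*=2(4N\gamma)^{-\nu},\qquad t^{2\nu-1}\theta(t)\to-\frac{3\lambda\|\varphi\|_4^4\,c_*^2}{8\Omega(1-2\nu)} .$$

Lemma 2.2 shows that $\mathcal D=O(T^{-1/2})$ for the data of [SW], and that $\mathcal D\lesssim\tau^\sharp$ for all small data. So the theorems cover the class of [SW], and they also give the following.

**Corollary 1.1.** *(a) For $\sigma>0$ and small $\epsilon_1>0$,*

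$$\sup\big\{R(T):\ \tau(L)\le\epsilon_1(1+L)^{-\sigma}\text{ for all }L\big\}\asymp(1+T)^{-\min(\sigma,\nu)} .$$

*(b) The alternative of Theorem 1.2(b) holds if $\epsilon\le\epsilon_0$ and $\tau(L)=o(L^{-\nu})$. This is the case if $\langle x\rangle^{\nu}\mathbf u_0\in H^1\times L^2$.*

**Theorem 1.3.** *Let $c>0$ and $\frac1{4N+2}<\beta<\frac1{4N-2}$, and put*

$$\sigma=\min\big(n\beta-\tfrac12,\ \tfrac12-(n-2)\beta\big)\in(0,\nu].$$

*There are data of arbitrarily small energy, with $\tau(L)=O(L^{-\sigma})$, for which $t^\beta R(t)\to c$.*

Take $\beta=\nu$ and $c\neq c_*$. Then $\sigma=\nu$, so "$o$" cannot be replaced by "$O$" in Theorem 1.2(b) or Corollary 1.1(b). The lower bound on $\beta$ is also sharp, because $R\in L^{4N+2}$ by Theorem 1.1. In the setting of [SW], the critical weight is therefore $\langle x\rangle^{1/4}$, and every exponent in $(1/6,1/2)$ occurs.

**Earlier work.** The theorem of [SW] concerns $N=1$ and data small in $(W^{2,2}\cap W^{2,1})\times(W^{1,2}\cap W^{1,1})$. An and Soffer [AS] proved a lower bound for the amplitude in that case. Bambusi and Cuccagna [BC] proved scattering for small data in the energy space, with any number of eigenvalues but with no rate.

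The closest result is that of Lei, Liu and Yang [LLY1]. For every $N$ they determine $R$ up to a constant factor, for data in the class of [SW] whose continuous part is $O(R_0)$. They point out that some restriction of this kind is needed in [SW] as well. They treat several eigenvalues in [LLY2], for data in $W^{100N,1}\cap W^{100N,2}$. Rates are also known for quadratic equations [LP] and in lower dimensions [F], [CDKP], again for regular and localized data. The distinction between resonance-dominated and faster decaying solutions is due to Tsai and Yau [TY], for the Schrödinger equation.

**Remarks.** (1) Compared with [LLY1], Theorem 1.2(a) needs only $H^1\times L^2$ regularity and the critical amount of localization. It relaxes the condition $R_0\gtrsim\epsilon$ to $R_0\gg\epsilon^3$, and it replaces the unknown constant factor by $1+o(1)$. I know of no earlier form of the equivalence in Theorem 1.1, of the sharp weight, or of Theorem 1.3.

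(2) The radiation is estimated here in time-integrated norms. We do not extend the pointwise $L^8$ bound of [SW] to rough data.

**Outline.** We reduce (1.1) to an equation for $r\approx R/2$ of the form

$$\dot r=-\gamma r^{2n-1}+O(r^{n-1}|g|)+\dots,$$

where $g$ is the part of the field that is not slaved to the oscillator. At time $T$ the oscillator holds energy of order $T^{-2\nu}$. The energy still to arrive is $\int_T^\infty g^2\lesssim\tau^\sharp(T)^2$, up to smaller terms. The critical weight is where these two quantities balance. To prove Theorem 1.3 we lock the phase of an incoming wave to that of the oscillator, by a fixed point argument.

The coordinates of Section 3, and the use of the energy of the profile as a Lyapunov function, are adapted from the refined profile method of Cuccagna and Maeda [CM], [CMS]. Working in $L^2_t$ follows [BC]. The envelope $f^\sharp$ is an analogue in time of Tao's frequency envelopes.

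## 2. Linear analysis

Let $U(t)=e^{t\mathcal L}$, where $\mathcal L\mathbf f=(f_2,-B^2f_1)$. Let $\mathcal S$ be the algebra of functions $f$ with $\langle x\rangle^jf\in H^2$ for all $j$. It contains $\varphi$. It is preserved by $(B^2-\zeta)^{-1}$ for $\zeta<m^2$, $\zeta\ne\Omega^2$, and by the reduced resolvent at $\Omega^2$. The operators $B_0^{\pm1}$ respect polynomial weights, so

$$\|\mathbf f\|_{\rm loc}\lesssim\min(\|\mathbf f\|_-,\|\mathbf f\|_6),\qquad \|\tilde f\|_{W^{1,6/5}}\lesssim\|\mathbf f\|_+,\qquad \|(0,Vf_1)\|_++\|P_d\mathbf f\|_+\lesssim\|\mathbf f\|_{\rm loc}.$$

### 2.1 Tails in time

We have $f\le f^\sharp=f^{\sharp\sharp}$, and $(1+T)^{1/3}f^\sharp(T)$ is nondecreasing. For a function $f$ on $\mathbb R_+$, let $[f]$ be the envelope of $T\mapsto\|f\|_{L^2(T,\infty)}$. Then

$$\int_0^T|f|\lesssim(1+T)^{1/2}[f](T),\qquad \Big[\int_0^\infty\langle t-s\rangle^{-3/2}f(s)\,ds\Big]\lesssim[f]. \tag{2.1}$$

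The first bound is Cauchy–Schwarz on dyadic intervals. For the second, apply Young's inequality to the part $s\ge T/2$. The part $s\le T/2$ has $L^2(T,\infty)$ norm $\lesssim(1+T)^{-1/2}\|f\|_2\le[f](T)$.

### 2.2 Estimates for the free equation

The group $U_0(t)$ acts on $\tilde f$ as $e^{-itB_0}$. We use the dispersive estimate [Br] and the endpoint Strichartz estimate [MNO]:

$$\|e^{-itB_0}f\|_{L^6}\lesssim|t|^{-1}\|f\|_{W^{5/3,6/5}},\qquad \|B_0^{1/6}e^{-itB_0}f\|_{L^2_tL^6_x}\lesssim\|f\|_{H^1}. \tag{2.2}$$

With Sobolev's inequality, they give

$$\|U_0\mathbf f\|_{L^a_tL^6}\lesssim\|\mathbf f\|\quad(2\le a\le\infty),\qquad \|U_0(t)(0,K)\|_6\lesssim\langle t\rangle^{-1}\|K\|_{W^{1,6/5}}. \tag{2.3}$$

**Lemma 2.1.** *(a) For $2<a<\infty$ and any interval $I$,*

$$\Big\|\int_IU_0(-s)\mathbf Q\,ds\Big\|+\Big\|\int_0^tU_0(t-s)\mathbf Q\,ds\Big\|_{L^a_tL^6}\lesssim\big\|\,\|\mathbf Q\|_+\big\|_{L^2_t}.$$

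*(b) For a free wave $\mathbf v=U_0\mathbf f$,*

$$\int_T^\infty\|\mathbf v\|_6^3\,dt\lesssim\|\mathbf f\|^{5/2}\sup_{t\ge T}\|B_0^{-2/3}\tilde v(t)\|_{L^6}^{1/2}.$$

*(c) If $\mathbf f$ is supported in $|x|\le L$ and $1\le L\le T$, then*

$$\big\|\,\|\mathbf v\|_{\rm loc}\big\|_{L^2(T,\infty)}\lesssim(L/T)^{1/2}\|\mathbf f\|,\qquad \big\|\,\|\mathbf v\|_6\big\|_{L^3(T,\infty)}\lesssim(L/T)^{1/6}\|\mathbf f\|.$$

*Proof.* For $d'>3/2$,

$$\Big\|\langle x\rangle^{-d'}\int_{S^2}e^{i\rho x\cdot y}h(y)\,dy\Big\|_2\lesssim\langle\rho\rangle^{-1}\|h\|_{L^2(S^2)}.$$

This is Cauchy–Schwarz for $\rho\le1$ and the trace estimate of [AH] for $\rho\ge1$. Plancherel's theorem in $t$ then gives

$$\|\langle x\rangle^{-d'}e^{-itB_0}f\|_{L^2_{t,x}}\lesssim\|(|\xi|/\langle\xi\rangle)^{1/2}\hat f\|_2. \tag{2.4}$$

Part (a) follows from the dual of (2.4), from (2.3), and from the Christ–Kiselev lemma [CK]. Part (b) follows from (2.2) and the interpolation inequality

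$$\|\tilde v\|_6^3\lesssim\|\tilde v\|_{H^1}^{1/2}\,\|B_0^{1/6}\tilde v\|_6^2\,\|B_0^{-2/3}\tilde v\|_6^{1/2}.$$

In (c) we have $\|\tilde f\|_{W^{1,6/5}}+\|\langle x\rangle\tilde f\|_{H^1}\lesssim L\|\mathbf f\|$. The second estimate therefore follows from (b) and (2.2).

For the first, let $f$ be $\tilde f$ or $\nabla\tilde f$, and put $\ell=L/T$. Let $\chi$ be smooth, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. By (2.4), the part $(1-\chi(\xi/\ell))\hat f$ contributes $O(\ell^{1/2}\|\mathbf f\|)$.

For the remaining part put $\varpi=(m^2+|\xi|^2)^{1/2}$ and $a=\chi(\xi/\ell)\,\varpi\xi/|\xi|^2$. Then $t\chi(\xi/\ell)e^{-it\varpi}=ia\cdot\nabla e^{-it\varpi}$, and

$$(|\xi|/\langle\xi\rangle)^{1/2}\big(|a|+|\xi||\nabla\cdot a|\big)\lesssim\ell^{-1/2}.$$

Integrate by parts in $\xi$, and apply (2.4) with $d'=d-1$ together with Hardy's inequality. This bounds $t\langle x\rangle^{-d}$ times the wave in $L^2_{t,x}$ by $C\ell^{-1/2}L\|\mathbf f\|$. Dividing by $T$ gives (c). ∎

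**Lemma 2.2.** *Let $\epsilon\le1$. Then $\mathcal D\lesssim\epsilon$ and $\mathcal D\lesssim\tau^\sharp$. If $\epsilon'=\epsilon+\|\tilde u_0\|_{W^{5/3,6/5}}\le1$, then $\mathcal D\lesssim\epsilon'(1+T)^{-1/2}$.*

*Proof.* The first and last claims follow from (2.2) and (2.3). For the second we may assume $T\ge2$. A dyadic partition of unity splits $\mathbf u_0$ into pieces $\mathbf f_L$, with $L=2,4,\ldots\le T$, supported in $|x|\le L$, and a remainder of norm $\lesssim\tau^\sharp(T)$. Moreover

$$\|\mathbf f_L\|\lesssim\min\big(1,(T/L)^{1/3}\tau^\sharp(T)\big)\lesssim(T/L)^{1/9}\tau^\sharp(T)^{1/3}.$$

Apply (2.3) to the remainder and Lemma 2.1(c) to the pieces. The sums converge because $1/3<1/2$ and $1/9<1/6$. ∎

### 2.3 Estimates for the equation with a potential

Under (V1) and (V2), and also for $V=0$ with $P_c=1$, Komech and Kopylova [KK] proved that

$$\|U(t)P_c\mathbf f\|_-\lesssim\langle t\rangle^{-3/2}\|\mathbf f\|_+. \tag{2.5}$$

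**Proposition 2.1.** *Let $\mathbf y=U(t)P_c\mathbf f+\int_0^tU(t-s)P_c\big(\mathbf Q+(0,K)\big)ds$. Put*

$$A=\|\mathbf f\|+\big\|\,\|\mathbf Q\|_+\big\|_{L^2}+\|K\|_{L^1L^2},\qquad J(T)=\int_T^\infty\|K\|_2\,dt+(1+T)^{-1/2}\int_0^T\|K\|_{W^{1,6/5}}\,dt,$$

*and $\Pi=[\,\|U_0\mathbf f\|_{\rm loc}]+[\,\|\mathbf Q\|_+]+J^\sharp$. Then:*

1. *$\big\|\,\|\mathbf y\|_{\rm loc}\big\|_{L^2}+\|\mathbf y\|_{L^{12/5}L^6}+\|\mathbf y\|_{L^3L^6}\lesssim A$.*
2. *$[\,\|\mathbf y\|_{\rm loc}]\lesssim\Pi$.*
3. *$\int_T^\infty\|\mathbf y\|_6^3\,dt\lesssim\int_T^\infty\|U_0\mathbf f\|_6^3\,dt+A\,\Pi(T)^2+A^3(1+T)^{-1/3}$.*

*The same holds for $V=0$.*

*Proof.* Let $\mathbf v_K=\int_0^tU_0(t-s)(0,K)\,ds$ and $\mathbf v=U_0\mathbf f+\mathbf v_K$. By (2.3), $\|\mathbf v_K\|_{L^aL^6}\lesssim J(0)\le A$.

For $T\ge1$, split the integral at $s=T/2$. Use the first bound in (2.3) for $s\ge T/2$ and the second for $s\le T/2$. This shows that the norms of $\mathbf v_K$ in $L^2(T,\infty;L^6)$ and $L^3(T,\infty;L^6)$ are $O(J(T/2))$.

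Next, $\mathbf y=P_c\mathbf v+\mathbf y'$, where

$$\mathbf y'=\int_0^tU(t-s)P_c\mathbf Q'\,ds=\int_0^tU_0(t-s)\mathbf Q''\,ds,$$

with $\mathbf Q'=\mathbf Q-(0,Vv_1)$ and $\mathbf Q''=P_c\mathbf Q'-(0,Vy_1')$. By (2.5) and (2.1),

$$[\,\|\mathbf y'\|_-]+[\,\|\mathbf Q''\|_+]\lesssim[\,\|\mathbf Q'\|_+]\lesssim\min(A,\Pi).$$

This gives (2), and with Lemma 2.1(a) it gives (1).

In (3) we may assume $T\ge1$. The contributions of $\mathbf v_K$, and of $\mathbf Q''$ for $s\ge T/2$, are $O(\min(A,\Pi)^3)$. For $t\ge T$, the contribution of $\mathbf Q''$ for $s\le T/2$ is a free wave $\mathbf w$ of norm $O(A)$. By (2.2) and (2.1),

$$\|B_0^{-2/3}\tilde w(t)\|_6\lesssim T^{-1}\int_0^{T/2}\|\mathbf Q''\|_+\,ds\lesssim T^{-1/2}\Pi(T).$$

Lemma 2.1(b) and Young's inequality give

$$\int_T^\infty\|\mathbf w\|_6^3\lesssim A^{5/2}T^{-1/4}\Pi^{1/2}\le A\Pi^2+A^3T^{-1/3}.\qquad∎$$

The proposition also applies on a finite time interval, by extending the sources by zero.

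### 2.4 The resonant response

Let $G=\lambda^NP_cS_n\in\mathcal S$, and define

$$k(t)=(G,B^{-1}\sin(tB)\,G),\qquad \mu=\int_0^\infty k(t)e^{-in\Omega t}dt .$$

By (2.5), $|k|+|\dot k|\lesssim\langle t\rangle^{-3/2}$. Since $k$ is odd, $\mu-\bar\mu=\hat k(n\Omega)=-i\lambda^{2N}\Gamma$.

**Lemma 2.3.** *Let $b$ be bounded and Lipschitz on $\mathbb R_+$, and put $b^\flat=\dot b-in\Omega b$. Then*

$$\Big|\int_0^tk(t-s)b(s)\,ds-\mu b(t)\Big|\lesssim\langle t\rangle^{-3/2}|b(0)|+\int_0^t\langle t-s\rangle^{-3/2}|b^\flat|\,ds,$$

$$\Big|\int_t^\infty k(t-s)b(s)\,ds+\bar\mu b(t)\Big|\lesssim\int_t^\infty\langle t-s\rangle^{-3/2}|b^\flat|\,ds .$$

*Proof.* Both bounds follow from one integration by parts, once we know that

$$k_1(t)=\int_t^\infty k(s)e^{-in\Omega s}ds=O(\langle t\rangle^{-3/2}).$$

Since $2d>4$, the boundary values of the resolvent of $-\Delta+V$ are $C^3$ on $(0,\infty)$, as maps $\langle x\rangle^{-4}L^2\to\langle x\rangle^{4}L^2$ [JK, §8]. Hence $\hat k$ is $C^3$ on $(m,\infty)$. Choose $\chi\in C_c^\infty(m,\infty)$ equal to $1$ near $n\Omega$.

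The part $\chi\hat k$ is the transform of an $O(\langle t\rangle^{-3})$ function, so it contributes $O(\langle t\rangle^{-2})$ to $k_1$. The other part contributes $-\Psi*(ke^{-in\Omega\,\cdot})$, where $\hat\Psi(\zeta)=(1-\chi(\zeta+n\Omega))/(i\zeta)$. The function $\Psi$ is bounded and rapidly decreasing, so this term is $O(\langle t\rangle^{-3/2})$. ∎

## 3. Existence theory and coordinates

The map $u\mapsto u^3$ is locally Lipschitz from $H^1$ to $L^2$, and the conserved energy

$$\mathcal E=\tfrac12\|\partial_tu\|_2^2+\tfrac12\|Bu\|_2^2-\tfrac\lambda4\|u\|_4^4$$

is comparable to $\|\mathbf u\|^2$ near $0$. Small data therefore give global solutions with $\|\mathbf u(t)\|\lesssim\epsilon$. These depend continuously on the data and propagate at speed at most one.

Write (1.1) as $\dot{\mathbf u}=X(\mathbf u)$, and put $\{\mathbf f,\mathbf h\}=(f_1,h_2)-(f_2,h_1)$. Then $\{X(\mathbf u),\mathbf h\}=D\mathcal E(\mathbf u)\mathbf h$.

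**Proposition 3.1.** *There is a polynomial map*

$$\mathbf\Phi(z)=\big((z+\bar z)\varphi,\ i\Omega(z-\bar z)\varphi\big)+O(|z|^3)\in\mathcal S^2$$

*and, for small $z$, an analytic decomposition $X(\mathbf\Phi(z))=D\mathbf\Phi(z)X_0(z)+\mathbf R(z)$ such that $\{\mathbf R,D\mathbf\Phi\,v\}=0$ for all $v\in\mathbb C$, and*

$$X_0=i(\Omega+\omega_1|z|^2)z+O(|z|^5),\qquad \mathbf R=(0,(z^n+\bar z^n)G)+O(|z|^{n+2}).$$

*Here $\omega_1=-3\lambda\|\varphi\|_4^4/(2\Omega)$.*

*Proof.* Let $\partial_\Theta=i(z\partial_z-\bar z\partial_{\bar z})$ and $\omega=\Omega+\sum_{l=1}^N\omega_l|z|^{2l}$. We look for $\Phi=\sum z^j\bar z^l\Phi_{jl}$, summed over odd $j+l\le n$, with real $\Phi_{jl}=\Phi_{lj}\in\mathcal S$ and $\Phi_{10}=\varphi$, such that

$$-(\omega^2\partial_\Theta^2+B^2)\Phi+\lambda\Phi^3=(z^n+\bar z^n)G+O(|z|^{n+2}).$$

For $j>l$ and $3\le j+l\le n$, the coefficient of $z^j\bar z^l$ determines $(B^2-(j-l)^2\Omega^2)\Phi_{jl}$ in terms of lower order coefficients. There are three cases.

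- If $j=l+1$, there is an additional term $2\Omega\omega_l\varphi$. We choose $\omega_l$ so that the equation is solvable. For $l=1$ this gives the stated $\omega_1$.
- If $3\le j-l\le n-2$, the operator is invertible by (V3). In particular $\Phi_{j0}=\lambda^{(j-1)/2}\psi_j$.
- If $(j,l)=(n,0)$, the source is $\lambda^NS_n$. We solve for its $P_d$ part, which leaves $G$.

Put $\mathbf\Phi=(\Phi,\omega\partial_\Theta\Phi)$. Then

$$X(\mathbf\Phi)=D\mathbf\Phi\,(i\omega z)+(0,(z^n+\bar z^n)G)+O(|z|^{n+2}).$$

For small $z$, the form $\{\cdot,\cdot\}$ is nondegenerate on the range of $D\mathbf\Phi(z)$. So the orthogonality condition determines $X_0$. Since $\{(0,G),D\mathbf\Phi(z)v\}=O(|z|^2|v|)$, we get $X_0=i\omega z+O(|z|^{n+2})$. ∎

By the implicit function theorem, a small solution can be written as

$$\mathbf u=\mathbf\Phi(z)+\boldsymbol\eta,\qquad \{\boldsymbol\eta,D\mathbf\Phi(z)v\}=0\quad\text{for all }v\in\mathbb C, \tag{3.1}$$

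with $z\in C^1$ and $|z|+\|\boldsymbol\eta\|\lesssim\epsilon$. Let $\eta$ be the first component of $\boldsymbol\eta$, and put $p=\|\boldsymbol\eta\|_{\rm loc}$. The orthogonality condition gives $\|P_d\boldsymbol\eta\|_+\lesssim|z|^2p$. Consequently

$$\|P_c\boldsymbol\eta\|_{\rm loc}\asymp p,\qquad \|P_c\boldsymbol\eta\|_6\asymp\|\boldsymbol\eta\|_6,\qquad Re^{i(\Omega t+\theta)}=2z\big(1+O(\epsilon|z|)\big). \tag{3.2}$$

## 4. Isolation of the resonance and the amplitude equation

Put $w=\dot z-X_0(z)$ and $\mathbf N=(0,3\lambda\Phi\eta^2+\lambda\eta^3)$. Then

$$\dot{\boldsymbol\eta}=DX(\mathbf\Phi)\boldsymbol\eta+\mathbf R-D\mathbf\Phi\,w+\mathbf N. \tag{4.1}$$

We differentiate the orthogonality condition (3.1) in time. We use $\{DX\boldsymbol\eta,\mathbf h\}=-\{\boldsymbol\eta,DX\mathbf h\}$, and the derivative in $z$ of the decomposition in Proposition 3.1:

$$DX\,D\mathbf\Phi\,v=D^2\mathbf\Phi(X_0,v)+D\mathbf\Phi\,DX_0v+D\mathbf R\,v .$$

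The result is

$$\{D\mathbf\Phi\,w,D\mathbf\Phi\,v\}=-\{\boldsymbol\eta,D\mathbf R\,v\}+\{\mathbf N,D\mathbf\Phi\,v\}+\{\boldsymbol\eta,D^2\mathbf\Phi(w,v)\}. \tag{4.2}$$

Hence

$$|w|\lesssim|z|^{n-1}p+|z|p^2+p^3. \tag{4.3}$$

Let $h(z)=\mathcal E(\mathbf\Phi(z))=2\Omega^2|z|^2+O(|z|^4)$, and define

$$r^2=\frac{h(z)-\operatorname{Re}(\mu z^{2n})}{2\Omega^2},\qquad g=(G,\eta)-2\operatorname{Re}(\mu z^n).$$

Then $r=|z|(1+O(|z|^2))$, and $r$ is a Lipschitz function of $z$.

**Proposition 4.1.** *For almost every $t$,*

$$\dot r=-\gamma r^{2n-1}-\frac{n}{2\Omega r}\operatorname{Im}(z^n)\,g+O\big(r^{2n+1}+rp^2+p^3\big). \tag{4.4}$$

*Proof.* Since $Dh\,v=\{D\mathbf\Phi X_0,D\mathbf\Phi\,v\}$, we have $Dh\,X_0=0$ and

$$\dot h=-\{D\mathbf\Phi\,w,D\mathbf\Phi X_0\}.$$

Take $v=X_0$ in (4.2), and use (4.3) and $r^{n+2}p\le r^{2n+2}+r^2p^2$. This gives

$$\dot h=in\Omega(z^n-\bar z^n)(G,\eta)+O\big(r^{2n+2}+r^2p^2+rp^3\big).$$

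Substituting the definition of $g$, the main term becomes

$$-n\Omega\lambda^{2N}\Gamma|z|^{2n}+in\Omega(\mu z^{2n}-\bar\mu\bar z^{2n})-2n\Omega\operatorname{Im}(z^n)\,g .$$

By (4.3), the middle term equals $\frac d{dt}\operatorname{Re}(\mu z^{2n})$ up to the same error. Now divide by $4\Omega^2r$. At almost every time when $r=0$, we have $\dot r=0$. ∎

We also record the equation for the field. Put $F=z^n+\bar z^n$. Then (4.1) reads

$$\dot{\boldsymbol\eta}=\mathcal L\boldsymbol\eta+(0,FG)+\mathbf Q+(0,\lambda\eta^3), \tag{4.5}$$

where $\mathbf Q=(0,3\lambda\Phi^2\eta+3\lambda\Phi\eta^2)+\mathbf R-(0,FG)-D\mathbf\Phi\,w$. Since $P_cD\mathbf\Phi=O(r^2)$, (4.3) gives

$$\|\mathbf Q\|_+\lesssim r^n+p,\qquad \|P_c\mathbf Q\|_++|(z^n)^\flat|\lesssim q:=r^{n+2}+r^2p+rp^2. \tag{4.6}$$

The cubic term satisfies

$$\|\eta^3\|_2\le\|\boldsymbol\eta\|_6^3,\qquad \|\eta^3\|_{W^{1,6/5}}\lesssim\epsilon\|\boldsymbol\eta\|_6^2. \tag{4.7}$$

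The second bound needs no localization of $\eta$. It is what prevents self-interactions of the radiation from sending much energy back to the origin at later times.

## 5. A priori estimates

Put

$$M(T)=\int_T^\infty\|\boldsymbol\eta\|_6^3\,dt,\qquad E(T)=\sup_{t\ge T}r+\|r^n\|_{L^2(T,\infty)},$$

$$\mathcal D_0=\mathcal D^\sharp+\epsilon(1+T)^{-1/3},\qquad \Lambda=\mathcal D^\sharp+\min(\epsilon,T^{-\nu}).$$

Since $\nu<1/3$, we have $\mathcal D_0\lesssim\Lambda\asymp\Lambda^\sharp\lesssim\epsilon$.

**Proposition 5.1.** *If $\epsilon\le\epsilon_0$, then $M(0)\lesssim\epsilon^3$ and*

$$E+[p]+M\lesssim\Lambda,\qquad [g]\lesssim\mathcal D_0+\epsilon(\Lambda^2)^\sharp .$$

*Proof.* We apply Proposition 2.1, with $\mathbf f=\boldsymbol\eta(0)$ and $K=\lambda\eta^3$, to $P_c\boldsymbol\eta$ and to

$$\mathbf y=P_c\boldsymbol\eta-\int_0^tU(t-s)(0,FG)\,ds .$$

The localized source is $O(r^n+q)$ in the first case and $O(q)$ in the second. By Lemma 2.3 and (4.6),

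$$|g|\lesssim\|\mathbf y\|_{\rm loc}+\epsilon^n\langle t\rangle^{-3/2}+\int_0^t\langle t-s\rangle^{-3/2}q\,ds. \tag{5.1}$$

Multiplying (4.4) by $2r$ gives

$$\frac d{dt}r^2+\gamma r^{2n}\le C(g^2+\epsilon^2p^2). \tag{5.2}$$

*Step 1: global bounds.* On $[0,t_1]$ let $\Sigma=\|r^n\|_{L^2}+\|p\|_{L^2}+\|\boldsymbol\eta\|_{L^3L^6}$. Since $q\lesssim\epsilon^2(r^n+p)$, Proposition 2.1(1) for $\mathbf y$ and (5.1) give $\|g\|_{L^2}\lesssim\epsilon+\epsilon^2\Sigma+\Sigma^3$.

Then (5.2) bounds $\|r^n\|_{L^2}$, and Proposition 2.1(1) for $P_c\boldsymbol\eta$ bounds the rest of $\Sigma$. We obtain $\Sigma\lesssim\epsilon+\epsilon\Sigma+\Sigma^3$. By continuity in $t_1$, $\Sigma\lesssim\epsilon$ on $[0,\infty)$. Thus $A\lesssim\epsilon$ in both applications, and $\|\boldsymbol\eta\|_{L^{12/5}L^6}\lesssim\epsilon$. By (4.7) and Hölder's inequality,

$$J\lesssim M+\epsilon^3(1+T)^{-1/3}. \tag{5.3}$$

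*Step 2: tails of the field.* Lemma 2.2, applied to $\mathbf\Phi(z(0))$, shows that $\mathcal D[U_0\boldsymbol\eta(0)]\lesssim\mathcal D_0$. Let

$$H=\mathcal D_0+[r^n]+[q]+M^\sharp\lesssim\epsilon .$$

Parts (2) and (3) of Proposition 2.1, together with (5.1), give

$$[p]\lesssim H,\qquad M\lesssim\mathcal D_0+\epsilon H^2,\qquad [g]\lesssim\mathcal D_0+[q]+M^\sharp. \tag{5.4}$$

So $[q]+M^\sharp\lesssim\mathcal D_0+\epsilon^2H$. Absorbing the last term, we find

$$H\lesssim\mathcal D_0+E^\sharp,\qquad [g]\lesssim\mathcal D_0+\epsilon^2E^\sharp .$$

*Step 3: tail of the amplitude.* Suppose $T^{-\nu}\le\epsilon$. Choose $T'\in[T/2,T]$ with $r(T')^{2n}\le2E(T/2)^2/T$. Integrating (5.2) from $T'$ gives

$$E(T)\lesssim\big(E(T/2)\,T^{-1/2}\big)^{1/n}+\mathcal D_0(T)+\epsilon E^\sharp(T).$$

Since $\nu=1/(2n-2)$, Young's inequality bounds the first term by $aE(T/2)+C_aT^{-\nu}$, for any $a>0$. Hence $E\le\frac12E^\sharp+C\Lambda$. This also holds when $T^{-\nu}>\epsilon$, because $E\lesssim\epsilon$.

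Taking envelopes gives $E^\sharp\lesssim\Lambda$, and so $H\lesssim\Lambda$. Finally, $q\lesssim\epsilon r(r^n+p)$ gives $\|q\|_{L^2(T,\infty)}\lesssim\epsilon\Lambda(T)^2$. The bound on $[g]$ now follows from (5.4). ∎

*Proof of Theorem 1.1.* The first inequality in (1.2) is Proposition 5.1, in view of (3.2). For the second, (4.5) gives

$$U_0(t)\mathbf u_0=U_0(t)\mathbf\Phi(z(0))+\boldsymbol\eta(t)-\int_0^tU_0(t-s)\big(\mathbf Q+(0,FG-V\eta)+(0,\lambda\eta^3)\big)ds .$$

Apply Proposition 2.1 with $V=0$ and $\mathbf f=0$ to the integral. By (4.6) and (5.3), $A+\Pi\lesssim\epsilon$ and $\Pi\lesssim\mathcal N^\sharp+\epsilon(1+T)^{-1/3}$. Lemma 2.2 bounds the first term on the right. ∎

## 6. Asymptotic behavior of the bound state

Where $r>0$, put $Y=r^{-4N}$ and $\Theta=\arg z$. By (4.4) and (4.3),

$$\dot Y=4N\gamma+\frac{2Nn}{\Omega}\,\frac{\operatorname{Im}z^n}{r^{2n}}\,g+O\big(r^2+Y(p^2+p^3/r)\big), \tag{6.1}$$

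$$\dot\Theta=\Omega+\omega_1r^2+O\big(r^4+r^{n-2}p+p^2+p^3/r\big). \tag{6.2}$$

We shall use repeatedly that $(n-1)\nu=1/2$ and that $\int_T^\infty p^3\lesssim\epsilon\Lambda(T)^2$.

*Proof of Theorem 1.2(a).* Here $\Lambda\lesssim\min(\epsilon_*,(1+T)^{-\nu})$ and $[g]\lesssim\epsilon_*(1+T)^{-\nu}$. Let $Y_*=Y(0)+4N\gamma t$, so that $Y_*\gtrsim1+t$. Work on the maximal interval where $\frac12Y_*\le Y\le2Y_*$. On it, by (2.1),

$$\int_0^tr^{-n}|g|\lesssim\epsilon_*Y_*^{n\nu}(1+t)^{1/2-\nu}\lesssim\epsilon_*Y_*,\qquad \int_0^t(r^2+Yp^2)\lesssim\epsilon^2Y_* .$$

Also $1/r\lesssim1/R_0+t^\nu$. Summing over dyadic $S\ge1$,

$$\int_0^t\frac{p^3}r\lesssim\frac{\epsilon^3}{R_0}+\epsilon\sum_SS^\nu\min(\epsilon_*,S^{-\nu})^2\lesssim\frac{\epsilon^3}{R_0}+\epsilon_* .$$

So (6.1) gives $|Y-Y_*|\le C(\epsilon_*+\epsilon^3/R_0)Y_*$. For small $\epsilon_*$ and large $C_0$, the interval is therefore $[0,\infty)$. The claim follows from $R=2r(1+O(\epsilon^2))$. ∎

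*Proof of Theorem 1.2(b).* Now $\Lambda=O(T^{-\nu})$ and $[g]=o(T^{-\nu})$. Let $x(s)=t^\nu r(t)$, with $s=\log t$. This function is bounded, and (4.4) gives

$$x'=\nu x-\gamma x^{2n-1}+\varrho(s).$$

With $T=e^s$, the error satisfies

$$\int_s^{s+1}|\varrho|\lesssim T^\nu\int_T^{3T}\big(r^{n-1}|g|+r^{2n+1}+rp^2+p^3\big)dt=o(1).$$

The equation with $\varrho=0$ has the equilibrium $x_*=(4N\gamma)^{-\nu}$, which attracts every compact subset of $(0,\infty)$ uniformly.

Suppose first that $\limsup x>0$. Choose a compact interval $I\subset(0,\infty)$ that contains $[x_*/2,2x_*]$ and is visited by $x$ at arbitrarily late times. Given $a\in(0,x_*/2)$, choose $S$ so that the unperturbed flow maps $I$ to within $a/2$ of $x_*$ at all times in $[S,2S]$.

By Gronwall's inequality, if $s$ is large and $x(s)\in I$, then $|x-x_*|<a$ on $[s+S,s+2S]$. Iterating this shows that $x\to x_*$, that is, $t^\nu R\to c_*$. The last three error terms in (6.2) have bounded integrals over the intervals $[T,2T]$. Hence

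$$\theta\sim\omega_1x_*^2\,t^{1-2\nu}/(1-2\nu),$$

which is the stated limit.

Suppose instead that $x\to0$. Then $|\dot r|\le a(t)r+Cp^3$, where $a=C(r^{2n-2}+r^{n-2}|g|+p^2)$ satisfies $\int_T^{2T}a\to0$. So for large $T$,

$$r(T)\le2^\nu\big(r(2T)+CT^{-2\nu}\big).$$

Iterate this inequality. Since $2^{j\nu}r(2^jT)\to0$, we get $r(T)\lesssim T^{-2\nu}$. ∎

*Proof of Corollary 1.1.* Part (b) and the upper bound in (a) follow from Lemma 2.2 and Theorems 1.1 and 1.2. For the lower bound, fix $\psi\in C_c^\infty$ with $(\psi,\varphi)\ne0$.

If $\sigma\ge\nu$, apply Theorem 1.2(a) to $\mathbf u_0=(a\psi,0)$, with a small fixed $a$.

If $\sigma<\nu$, take the solution with $\mathbf u(T)=(a(1+T)^{-\sigma}\psi,0)$. Its data at $t=0$ have norm $O(a(1+T)^{-\sigma})$ and are supported in $|x|\le T+C$. They belong to the class if $a$ is a small multiple of $\epsilon_1$. ∎

## 7. Solutions driven by incoming radiation

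We prove Theorem 1.3. Let $t_0$ be large, and write $\mathsf t=t+t_0$ and $\mathsf T=T+t_0$. Constants may depend on $c$ and $\beta$, but not on $t_0$. Note that $(\mathsf T^{-a})^\sharp\le\mathsf T^{-\min(a,1/3)}$ for $a>0$. Put

$$\alpha=\tfrac12-(n-2)\beta,\qquad \sigma_1=\min(2\beta,\tfrac13).$$

The range of $\beta$ implies that $\sigma\le\beta<\frac12$, that $\alpha<\frac1n\le\sigma_1$, and that $2\sigma_1>\beta$.

The target amplitude is $r_*=\frac c2\mathsf t^{-\beta}$. Define a real gain $\kappa(t)$ by

$$\dot r_*=-\gamma(1+2\kappa)r_*^{2n-1}.$$

Then $1+2\kappa$ is a constant multiple of $\mathsf t^{4N\beta-1}$, and $f=\kappa r_*^n$ satisfies

$$|f|+\mathsf t|\dot f|+r_*^n\lesssim\mathsf t^{-1/2-\sigma}. \tag{7.1}$$

*Step 1: the data.* Let $\mathcal C=\{b\in L^2(\mathbb R_+;\mathbb C):|b|\le4^n|f|\}$. For $b\in\mathcal C$ put

$$\mathbf W(t)=\int_0^\infty U(t-s)\big(0,2\operatorname{Re}b(s)\,G\big)ds,\qquad \mathbf u_0=(2r_*(0)\varphi,0)+\mathbf W(0).$$

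For real $\zeta$, the quadratic energy of $\int U(-s)(0,\zeta(s)G)\,ds$ equals

$$\tfrac12\iint\zeta(s)\zeta(s')\,\dot k(s-s')\,ds\,ds'\lesssim\|\zeta\|_2^2 .$$

So the integral defining $\mathbf W$ converges, and $\epsilon\lesssim t_0^{-\sigma}$.

To estimate $\tau(L)$, split this integral at $s=L/4$. The part $s\ge L/4$ is $O((L+t_0)^{-\sigma})$. By finite speed of propagation, the other part involves only the restriction of $G$ to $|x|\ge L/2$. It is therefore $O(t_0^{-\sigma}\langle L\rangle^{-1})$. Hence $\tau(L)\lesssim(L+t_0)^{-\sigma}$. Lemma 2.2 and Proposition 5.1 now apply, with $\Lambda\lesssim\mathsf T^{-\sigma}$.

*Step 2: locking the phase.* Let $\chi(Z)=Z^n\chi_0(|Z|)$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,3]$ and vanishes on $[4,\infty)$. Let $z$ be the coordinate (3.1) of the solution with the data above. Define $\mathcal T:\mathcal C\to\mathcal C$ by

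$$\mathcal Tb=f\,\chi(z/r_*).$$

The set $\mathcal C$ is convex and weakly compact. The map $b\mapsto\mathbf u_0$ takes weakly convergent sequences in $\mathcal C$ to norm convergent ones. Indeed, the integral over a bounded interval is a compact operator, and the tails are uniformly small on $\mathcal C$. By continuous dependence and dominated convergence, $\mathcal T$ has the same property. Schauder's theorem gives a fixed point, which we denote by $b$.

We have $\chi(e^{ia}Z)=e^{ina}\chi(Z)$, $|z|\le4r_*$ on the support of $\chi(z/r_*)$, and $|w|\lesssim p$. So for all $t\ge0$,

$$|b^\flat|\lesssim\mathsf t^{-1/2-\sigma}\big(\mathsf t^{-2\beta}+\mathsf t^\beta p\big).$$

Therefore

$$[b^\flat]\lesssim\mathsf T^{-\sigma_2},\qquad \sigma_2=\min\big(\sigma_1,\tfrac12-\beta+\sigma\big)>\alpha. \tag{7.2}$$

By (3.2), $r(0)=r_*(0)(1+O(\epsilon^2))$. Let $[0,t_1)$ be the maximal interval on which $r_*/2\le r\le2r_*$. On it, $b=\kappa z^n$. From now on, norms of $r$, $\boldsymbol\eta$ and related quantities are taken over this interval.

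*Step 3: the remainder is small.* Write $P_c\boldsymbol\eta=\mathbf Z+\mathbf y$, where

$$\mathbf Z=\mathbf W+\int_0^tU(t-s)(0,FG)\,ds .$$

Duhamel's formula relative to $U_0$, with (2.3), (2.5) and (V1), gives $\|U(t)(0,G)\|_6\lesssim\langle t\rangle^{-1}$. By (7.1),

$$\|\mathbf Z\|_6\lesssim\mathsf t^{-1/2-\sigma}\log\mathsf t\lesssim\mathsf t^{-1/2}.$$

The remainder $\mathbf y$ has the form treated in Proposition 2.1. Its sources are $P_c\mathbf Q$ and $K=\lambda\eta^3$, and its data are $-P_c\mathbf\Phi(z(0))=O(t_0^{-3\beta})$ in $\mathcal S^2$.

Put $p_1=\|\mathbf y\|_{\rm loc}$. Then $p_1\lesssim1$ and $p\lesssim\mathsf t^{-1/2}+p_1$. Since $r^n+p$ is bounded in $L^2$,

$$[q]\lesssim\mathsf T^{-\sigma_1}+\epsilon[p_1],\qquad M\lesssim\mathsf T^{-1/2}+\int_T^{t_1}\|\mathbf y\|_6^3\,dt. \tag{7.3}$$

We know that $A\lesssim\epsilon$. Proposition 2.1(1) and (7.3) at $T=0$ give $A\lesssim t_0^{-\sigma_1}+\epsilon A+A^3$, and so $A\lesssim t_0^{-\sigma_1}$. In particular $A(1+T)^{-1/3}\lesssim\mathsf T^{-\sigma_1}$. By (4.7),

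$$J\lesssim M+(1+T)^{-1/2}\big(\log(1+T/t_0)+T^{1/6}A^2\big)\lesssim M+\mathsf T^{-\sigma_1}.$$

Parts (2) and (3) of Proposition 2.1 now give $\Pi\lesssim\mathsf T^{-\sigma_1}+\epsilon\Pi$. Hence $[p_1]+[q]\lesssim\mathsf T^{-\sigma_1}$, and

$$\int_T^{t_1}p^2\lesssim\mathsf T^{-2\sigma},\qquad \int_T^{t_1}p^3\lesssim\mathsf T^{-\min(1/2,\,2\sigma_1)}. \tag{7.4}$$

Apply Lemma 2.3 to $z^n$ and to $b$, and use (7.1), (7.2) and $\mu-\bar\mu=-i\lambda^{2N}\Gamma$. We obtain

$$g=2\lambda^{2N}\Gamma\,\kappa\operatorname{Im}z^n+g_1,\qquad [g_1]\lesssim\mathsf T^{-\sigma_2}. \tag{7.5}$$

*Step 4: the amplitude follows the target.* Let $Y_*=r_*^{-4N}\asymp\mathsf t^{4N\beta}$, so that $\dot Y_*=4N\gamma(1+2\kappa)$. Inserting (7.5) in (6.1) gives

$$\dot Y-\dot Y_*=-8N\gamma\kappa\cos(2n\Theta)+O(\mathcal R),$$

$$\mathcal R=(1+|\kappa|)r^2+r^{-n}|g_1|+Y_*(p^2+p^3/r).$$

By (6.2), $\dot\Theta-\Omega=O(r^2+p^2+p^3/r)$. Also $\kappa$ is monotone and $|\kappa|\lesssim1+Y_*/\mathsf t\lesssim Y_*$. An integration by parts therefore gives

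$$\Big|\int_0^t\kappa\cos(2n\Theta)\Big|\lesssim1+Y_*/\mathsf t+\int_0^t\mathcal R .$$

We estimate the three terms of $\mathcal R$. Using (2.1) for the second, and (7.4) on dyadic intervals in $\mathsf t$ for the third, we find

$$\int_0^t(1+|\kappa|)r^2\lesssim Y_*\big(\mathsf t^{1-2n\beta}+\mathsf t^{-2\beta}\big),\qquad \int_0^tr^{-n}|g_1|\lesssim Y_*\mathsf t^{\alpha-\sigma_2},$$

$$\int_0^tY_*(p^2+p^3/r)\lesssim Y_*\mathsf t^{-a}.$$

The last bound holds for small $a>0$, because $\min(\frac12,2\sigma_1)>\beta$. All the exponents of $\mathsf t$ on the right are negative. Moreover $Y(0)=Y_*(0)(1+O(t_0^{-2\sigma}))$. After decreasing $a$ if necessary, we conclude that

$$|Y-Y_*|\le C\mathsf t^{-a}Y_*\qquad\text{on }[0,t_1).$$

For large $t_0$ this forces $t_1=\infty$. Then $r/r_*\to1$, so $t^\beta R\to c$. Since $\epsilon\lesssim t_0^{-\sigma}$, the energy can be made arbitrarily small. ∎

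## 8. Summary and discussion

The rate of radiation damping is set by the slower of two processes: emission, which gives $t^{-1/4N}$, and the decay of the free wave. The exact damping law holds when the free wave decays strictly faster, apart from solutions that decay at twice the exponent or faster. At the critical rate the limiting constant can be any positive number. We close with some questions left open.

**1. Pointwise and averaged rates.** Let $\sigma<\nu$ and $\tau=O(L^{-\sigma})$. Theorem 1.1 gives $R=O(t^{-\sigma})$ pointwise. It gives the better rate $t^{-(1+2\sigma)/2n}$ for the $L^{2n}$ mean over $[t,2t]$. Theorem 1.3 shows that a single solution attains the averaged rate. Corollary 1.1 shows that the pointwise rate is sharp over the class, but uses a different solution for each $T$. We have not constructed one solution that attains it along a sequence of times.

**2. Fast solutions.** Theorem 1.2(a) confines the first alternative of Theorem 1.2(b) to $R_0\lesssim\epsilon^3$ when $\epsilon_*$ is small. We have not determined the structure of this exceptional set.

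**3. Several bound states.** Proposition 2.1 does not depend on the number of eigenvalues. It is natural to expect that the critical weight is then fixed by the slowest mode of [LLY2]. That extension is not proved here.

## References

[AH] S. Agmon, L. Hörmander, Asymptotic properties of solutions of differential equations with simple characteristics, *J. Analyse Math.* 30 (1976).

[AS] X. An, A. Soffer, Fermi's golden rule and $H^1$ scattering for nonlinear Klein–Gordon equations with metastable states, arXiv:1510.06485.

[BC] D. Bambusi, S. Cuccagna, On dispersion of small energy solutions to the nonlinear Klein–Gordon equation with a potential, *Amer. J. Math.* 133 (2011).

[Br] P. Brenner, On scattering and everywhere defined scattering operators for nonlinear Klein–Gordon equations, *J. Differential Equations* 56 (1985).

[CDKP] G. Chen, G. Y. Diebou, A. Kairzhan, F. Pusateri, Global dynamics for the 1d quartic Klein–Gordon equation with an internal mode, arXiv:2610.06456.

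[CK] M. Christ, A. Kiselev, Maximal functions associated to filtrations, *J. Funct. Anal.* 179 (2001).

[CM] S. Cuccagna, M. Maeda, Revisiting asymptotic stability of solitons of nonlinear Schrödinger equations via refined profile method, arXiv:2111.02681.

[CMS] S. Cuccagna, M. Maeda, S. Scrobogna, Small energy stabilization for 1D nonlinear Klein Gordon equations, arXiv:2206.08012.

[F] K. Fan, Resonance, energy transfer and radiation damping for cubic Klein–Gordon equations in 2D, arXiv:2612.10423.

[JK] A. Jensen, T. Kato, Spectral properties of Schrödinger operators and time-decay of the wave functions, *Duke Math. J.* 46 (1979).

[KK] A. Komech, E. Kopylova, Weighted energy decay for 3D Klein–Gordon equation, *J. Differential Equations* 248 (2010).

[LLY1] Z. Lei, J. Liu, Z. Yang, Energy transfer, weak resonance, and Fermi's golden rule in Hamiltonian nonlinear Klein–Gordon equations, arXiv:2201.06490.

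[LLY2] Z. Lei, J. Liu, Z. Yang, Energy transfer and radiation in Hamiltonian nonlinear Klein–Gordon equations: general case, arXiv:2307.16191.

[LP] T. Léger, F. Pusateri, Internal modes and radiation damping for quadratic Klein–Gordon in 3D, arXiv:2112.13163.

[MNO] S. Machihara, K. Nakanishi, T. Ozawa, Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation, *Rev. Mat. Iberoamericana* 19 (2003).

[SW] A. Soffer, M. I. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, *Invent. Math.* 136 (1999).

[TY] T.-P. Tsai, H.-T. Yau, Asymptotic dynamics of nonlinear Schrödinger equations: resonance-dominated and dispersion-dominated solutions, *Comm. Pure Appl. Math.* 55 (2002).
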